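\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Vertex}{\operatorname{Vert}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Cubics with vanishing hessian and non-conical polar image]
{Cubic hypersurfaces with vanishing hessian whose polar image is not a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a cubic form in $36$ variables whose partial derivatives are
algebraically dependent, although in every system of linear coordinates any
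$35$ of them are independent. Its polar image is an explicit hypersurface of
degree nine which is not a cone. Hence the linear dependence problem for the
Gordan--Noether map has a negative answer already for cubics. Cubic
hypersurfaces with vanishing hessian and non-conical polar image exist in
$\p^N$ for every $N\geq 43$.
\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $X=V(f)\subset\p^N$ has \emph{vanishing hessian} if the matrix
of second derivatives of $f$ is everywhere singular. Equivalently, the first
derivatives of $f$ satisfy a polynomial relation $R(\nabla f)=0$, that is, the
closure $Z_X\subset(\p^N)^*$ of the image of the polar map is a proper
subvariety.

Hesse believed that such a hypersurface must be a cone. Gordan and Noether
\cite{GN} proved this for $N\leq3$ and determined the exceptions for $N=4$, see
also \cite{Franchetta,Lossen,GR}. Their tool is the polynomial map
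\[
\psi=(\nabla R)(\nabla f),\qquad\text{which satisfies}\qquad
\psi(x+t\psi(x))=\psi(x),
\]
and the decisive step is to show that the components of $\psi$ are
\emph{linearly} dependent. When $Z_X=V(R)$ is a hypersurface, this says that
$R$ omits a variable in suitable coordinates. In other words $Z_X$ is a cone,
even if $X$ is not. For Perazzo's cubic $x_0x_3^2+x_1x_3x_4+x_2x_4^2$, for
instance, the relation involves three of the five derivatives.

The same feature appears in higher dimension. In the series of Gordan--Noether
and Permutti, revisited in \cite[Section 2]{CRS}, the hessian vanishes because
a proper subset of the derivatives is algebraically dependent. This is also
the case for the cubics with $N\leq 6$, classified in \cite{Perazzo,GoRu}. The
polar images computed in \cite{GRS}, both for the hypersurfaces obtained from
the Dual Cayley Trick and for the duals of internal projections of Scorza
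varieties, are cones. One is thus led to the \emph{linear dependence problem}
for the Gordan--Noether map: does Hesse's claim hold for $Z_X$ in place
of~$X$?

The functional equation alone does not force a linear relation. De Bondt
\cite{dB1} found homogeneous solutions of it in six variables with linearly
independent components; we refer to \cite{dB2} for the connection between
these \emph{quasi-translations} and singular hessians, and for related
problems. For quartics, a non-conical polar image can be read off from the
tables of Sato and Kimura \cite{SK}. The prehomogeneous space
$\K^{2n}\otimes\K^3$ of $GL_1\times Sp_{2n}\times SO_3$, $n\geq2$, is not
regular and has a relative invariant of degree four, whose polar image has no
vertex because the representation is irreducible. That polar image has
codimension at least $2n-2$, and the tables contain no such cubic. To our
knowledge the problem has remained open for cubics, the lowest degree in which
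Hesse's claim fails. We also know of no published example, in any degree, in
which $Z_X$ is a hypersurface and not a cone.

We show that the answer is negative for cubics, and that $Z_X$ can be taken to
be a hypersurface. Let $T$ be a generic $3\times3$ matrix, let
$a_1,\dots,a_4,b$ be generic columns and let $c_1,\dots,c_4$ be generic rows
of length three. Then
\[
f=c_1Ta_1+c_2Ta_2+c_3Ta_3+c_4Ta_4+\det(a_1,a_2,b)
\]
defines a cubic in $\p^{35}$ whose polar image is an irreducible hypersurface
of degree nine and is not a cone. Consequently, no construction which produces
a relation among a proper subset of the derivatives can account for all cubics
with vanishing hessian.

Section 1 contains the notation and two criteria for a polar image to be a
cone. In Section 2 we find the equation of the polar image of the cubic above
and prove Theorem \ref{main}. We then draw the consequences for the
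Gordan--Noether map, for spaces of matrices of bounded rank and for the Weak
Lefschetz Property. In Section 3 we extend the construction to every
$N\geq43$ and to polar images of any codimension (Theorem \ref{allN}).

\section{Preliminaries and definitions}

We work over an algebraically closed field $\K$ of characteristic zero. Let
$V=\K^{N+1}$, let $f$ be a form of degree at least two on $V$ without multiple
factors, and let $X=V(f)\subset\p(V)=\p^N$. We regard the hessian matrix of
$f$ at $x\in V$ as a symmetric linear map $\Hm_f(x):V\to V^*$.

\subsection{The polar image and its vertex}

Let $\widehat Z_X\subseteq V^*$ be the closure of the image of
$\nabla f:V\to V^*$. It is the affine cone over the \emph{polar image}
$Z_X\subseteq(\p^N)^*$, and its ideal $I_X$ is the prime ideal of relations
among the partial derivatives of $f$. The differential of $\nabla f$ at $x$ is
$\Hm_f(x)$. By generic smoothness and symmetry, for general $x$ we have
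\begin{equation}\label{tangent}
T_{\nabla f(x)}\widehat Z_X=\operatorname{Im}\Hm_f(x)=(\ker\Hm_f(x))^\perp .
\end{equation}
Therefore the codimension of $Z_X$ is the minimum of $\dim\ker\Hm_f(x)$ over
$x\in V$. Moreover, the dual variety $Z_X^*\subset\p^N$ is the closure of the
union of the spaces $\p(\ker\Hm_f(x))$ for general $x$.

The \emph{vertex} of $Z_X$ is the linear subspace
\[
\Vertex(Z_X)=\{y\in V^*:\ \widehat Z_X+\K y=\widehat Z_X\},
\]
and $Z_X$ is a \emph{cone} if $\Vertex(Z_X)\neq0$. For $y\in V^*$ we write
$\partial_y$ for the derivative in the direction $y$, acting on polynomials on
$V^*$. The following is standard.

\begin{lemma}\label{vertex}
For $y\in V^*$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $y\in\Vertex(Z_X)$;
\item[(ii)] $\partial_yI_X\subseteq I_X$;
\item[(iii)] $y$ vanishes on $\ker\Hm_f(x)$ for general $x$.
\end{enumerate}
In particular, $Z_X$ is a cone if and only if $Z_X^*$ lies in a hyperplane.
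\end{lemma}

\begin{proof}
Conditions (i) and (ii) are equivalent by Taylor's formula. Condition (ii)
says that $y$ is tangent to $\widehat Z_X$ at a general point, which is (iii)
by \eqref{tangent}.
\end{proof}

\subsection{Torus actions}

We say that $f$ has \emph{distinct weights} if it is invariant under a torus
which acts on the coordinates $x_0,\dots,x_N$ by pairwise distinct characters.
For such a form the vertex can be found without changing coordinates. Let
$y_0,\dots,y_N$ be the dual coordinates on $V^*$.

\begin{lemma}\label{torus}
Suppose that $f$ has distinct weights.
\begin{enumerate}
\item[(i)] If every $x_i$ occurs in $f$, then $X$ is not a cone.
\item[(ii)] If for every $i$ there is $G\in I_X$ with
$\partial G/\partial y_i\notin I_X$, then $Z_X$ is not a cone. This applies
when $I_X$ is generated by one polynomial in which every $y_i$ occurs.
\end{enumerate}
\end{lemma}

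\begin{proof}
The vertex of $X$ and the vertex of $Z_X$ are stable under the torus. As the
weights are distinct, both are spanned by coordinate vectors. This gives (i),
and also (ii) by Lemma \ref{vertex}. For the last assertion, note that a
non-zero partial derivative of a polynomial is not a multiple of that
polynomial.
\end{proof}

We shall test irreducibility as follows.

\begin{lemma}\label{irred}
Let $G=G_0+G_1t_1+\cdots+G_kt_k$, where the polynomials $G_i$ do not involve
the variables $t_1,\dots,t_k$. If $\gcd(G_1,\dots,G_k)=1$, then $G$ is
irreducible.
\end{lemma}

\begin{proof}
In a factorization of $G$ one factor is free of $t_1,\dots,t_k$, and it
divides every $G_i$.
\end{proof}

\subsection{Cross products}

All rows and columns below have length three. The cross product of two columns
is regarded as a row, so that $(a\times a')a''=\det(a,a',a'')$. The cross
product of two rows is regarded as a column. For a row $u$, columns $a,a'$ and
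a $3\times3$ matrix $T$ we have
\begin{equation}\label{cross}
u\times(a\times a')=(ua')\,a-(ua)\,a',\qquad
(Ta\times Ta')\,T=\det(T)\,(a\times a').
\end{equation}

\section{Cubics with vanishing hessian constructed from a matrix product and a
determinant}

\subsection{The cubics and a relation among their derivatives}

Fix $m\geq3$. Take as coordinates on $V=\K^{6m+12}$ the entries of a
$3\times3$ matrix $T$, of columns $a_1,\dots,a_m,b$ and of rows
$c_1,\dots,c_m$. Let
\begin{equation}\label{cubic}
f=\sum_{i=1}^m c_iTa_i+\det(a_1,a_2,b),\qquad X=V(f)\subset\p^{6m+11}.
\end{equation}
The dual coordinates are the entries of a matrix $S$, of rows
$q_1,\dots,q_m,\omega$ and of columns $p_1,\dots,p_m$. Here $S_{kj}$ is dual
to $T_{jk}$, and $q_i,\omega,p_i$ are dual to $a_i,b,c_i$ respectively. The
map $\nabla f$ is given by
\begin{equation}\label{gradient}
\begin{gathered}
S=\sum_{i=1}^m a_ic_i,\qquad \omega=a_1\times a_2,\qquad p_i=Ta_i,\\
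q_1=c_1T+a_2\times b,\qquad q_2=c_2T+b\times a_1,\qquad
q_i=c_iT\quad(i\geq3).
\end{gathered}
\end{equation}

On $V^*$ consider the matrix $L$ and the rows $\nu,u,v$ defined by
\[
L=\sum_{i=1}^m p_iq_i,\qquad \nu=p_1\times p_2,\qquad u=\omega S,\qquad
v=\nu L,
\]
and the form of degree nine
\begin{equation}\label{relation}
R=uL\,(v\times\omega)-vS\,(u\times\nu).
\end{equation}
Since $\nu p_1=\nu p_2=0$, we have
\begin{equation}\label{v}
v=\sum_{i=3}^m\det(p_1,p_2,p_i)\,q_i .
\end{equation}
Thus $v$ and the column $\mu=v\times\omega$ do not involve $q_1,q_2$, and
\begin{equation}\label{linear}
R=(up_1)(q_1\mu)+(up_2)(q_2\mu)+R_0,
\end{equation}
where $R_0$ does not involve $q_1,q_2$. In particular $R\neq0$.

\begin{prop}\label{vanishing}
We have $R(\nabla f)=0$. Hence $X$ has vanishing hessian.
\end{prop}

\begin{proof}
We substitute \eqref{gradient} throughout. Put
\[
\delta=\det(T),\qquad \Delta=\det(a_1,a_2,b),\qquad
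E=a_1(a_2\times b)+a_2(b\times a_1).
\]
Then $L=T(ST+E)$, and the matrix $E$ satisfies
\[
\omega E=0,\qquad Ea_1=\Delta a_1,\qquad Ea_2=\Delta a_2 .
\]
By \eqref{cross} we have $\nu T=\delta\omega$, so that
\begin{equation}\label{vuT}
v=\delta\,\omega(ST+E)=\delta\,uT.
\end{equation}
Consider the column $e=(up_2)a_1-(up_1)a_2$. Since $up_i=uTa_i$, formulas
\eqref{cross} and \eqref{vuT} give
\begin{equation}\label{e}
\mu=v\times\omega=\delta e,\qquad u\times\nu=Te .
\end{equation}
Moreover $Ee=\Delta e$ and $uTe=0$. Therefore
\[
uL\,(v\times\omega)=\delta\,uT(STe+\Delta e)=\delta\,uTSTe=vS\,(u\times\nu).
\qedhere
\]
\end{proof}

\subsection{The polar image of $X$}

We first check that there is no further relation. Let $e_1,e_2,e_3$ be the
standard columns, and let $x^0\in V$ be the point given by
\[
T=I,\qquad a_1=e_1,\quad a_2=e_2,\quad a_3=e_3,\qquad c_3=(1,0,1),
\]
with $b$ and the remaining $a_i,c_i$ equal to zero.

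\begin{lemma}\label{corank}
The kernel of $\Hm_f(x^0)$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $(\tau,\dot a_i,\beta,\dot c_i)$ be a vector of the kernel, where $\tau$
and $\beta$ are the components along $T$ and $b$. The derivatives of all the
expressions \eqref{gradient} at $x^0$ in this direction vanish. From the
$p_i$, and from the $q_i$ with $i\geq3$, we get
\begin{equation}\label{k1}
\dot a_i=-\tau a_i\quad(i\geq1),\qquad \dot c_i=-c_i\tau\quad(i\geq3).
\end{equation}
The derivative of $\omega$ is $\dot a_1\times e_2+e_1\times\dot a_2$, so that
\begin{equation}\label{k2}
\tau_{31}=\tau_{32}=0,\qquad \tau_{11}+\tau_{22}=0 .
\end{equation}
From $S$ we get $e_1\dot c_1+e_2\dot c_2=\tau e_3c_3+e_3c_3\tau$. In view of
\eqref{k2}, the three rows of this equation are
\begin{equation}\label{k3}
\begin{gathered}
\dot c_1=\tau_{13}(1,0,1),\qquad \dot c_2=\tau_{23}(1,0,1),\\
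(\tau_{11}+\tau_{33},\ \tau_{12},\ \tau_{13}+2\tau_{33})=0 .
\end{gathered}
\end{equation}
Finally, $q_1$ and $q_2$ give
\[
\dot c_1+(\beta_3,0,-\beta_1)=0,\qquad \dot c_2+(0,\beta_3,-\beta_2)=0 .
\]
The second of these equations yields $\tau_{23}=\beta_3=\beta_2=0$, and then
the first yields $\tau_{13}=\beta_1=0$. By \eqref{k3} and \eqref{k2} we obtain
$\tau_{33}=\tau_{11}=\tau_{12}=\tau_{22}=0$. So $\beta=0$, the only entry of
$\tau$ which can be non-zero is $\tau_{21}$, and the other components are
determined by $\tau$ through \eqref{k1} and \eqref{k3}.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq4$ and let $X\subset\p^{6m+11}$ be the cubic \eqref{cubic}. Then:
\begin{enumerate}
\item[(i)] $X$ is irreducible, has vanishing hessian and is not a cone;
\item[(ii)] $R$ is irreducible and $Z_X=V(R)$, so that $Z_X$ is a hypersurface
of degree nine;
\item[(iii)] $Z_X$ is not a cone, and $Z_X^*$ spans $\p^{6m+11}$.
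\end{enumerate}
\end{theorem}

\begin{proof}
Consider a torus whose character group has basis $\lambda_j,\kappa_k,\gamma_i$,
where $1\leq j,k\leq3$ and $1\leq i\leq m$. Let it act with the weights
\begin{equation}\label{weights}
\begin{gathered}
T_{jk}:\ \lambda_j-\kappa_k,\qquad
(a_i)_k:\ \kappa_k+\gamma_i,\qquad
(c_i)_j:\ -\lambda_j-\gamma_i,\\
b_k:\ \kappa_k-\kappa_1-\kappa_2-\kappa_3-\gamma_1-\gamma_2 .
\end{gathered}
\end{equation}
These are pairwise distinct and $f$ is invariant. Every variable occurs in
$f$, so $X$ is not a cone by Lemma \ref{torus}. The form $f$ is linear in the
entries of $b,c_1,\dots,c_m$. Among the coefficients are the entries of $Ta_3$
and those of $a_1\times a_2$, which involve disjoint sets of variables. Hence
$f$ is irreducible by Lemma \ref{irred}. Together with Proposition
\ref{vanishing}, this proves (i).

By \eqref{linear}, the coefficients in $R$ of the entries of $q_1,q_2$ are the
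six non-zero polynomials
\begin{equation}\label{six}
(up_i)\,\mu_k,\qquad i=1,2,\quad k=1,2,3 .
\end{equation}
We claim that they have no common factor. An irreducible common factor $g$
would divide both $up_1$ and $up_2$, or else all of $\mu_1,\mu_2,\mu_3$.

In the first case $g$ is free of $p_1$ and $p_2$, so it divides the three
entries of $u=\omega S$. These involve different columns of $S$. Thus $g$ is
free of $S$ and divides $\omega_1,\omega_2,\omega_3$, which is absurd.

In the second case $g$ is free of $\omega$, because $\mu_k$ does not involve
$\omega_k$. So $g$ divides $v_1,v_2,v_3$. By \eqref{v}, the only entries of
the $q_i$ occurring in $v_k$ are the $k$-th ones. Thus $g$ is free of the
$q_i$ and divides both $\det(p_1,p_2,p_3)$ and $\det(p_1,p_2,p_4)$. This is
absurd, since these are non-proportional irreducible polynomials. The claim is
proved.

By Lemma \ref{irred}, $R$ is irreducible. The variety $Z_X$ lies in $V(R)$ by
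Proposition \ref{vanishing} and has codimension at most one by Lemma
\ref{corank}. Hence $I_X=(R)$, which proves (ii).

The entries of $q_1,q_2$ occur in $R$, and so does every variable which occurs
in a factor of one of the products \eqref{six}. Now $up_1$ and $up_2$ together
involve all the entries of $\omega,S,p_1,p_2$. By \eqref{v}, the polynomials
$\mu_1,\mu_2,\mu_3$ together involve all the entries of $p_i,q_i$ for $i\geq3$.
So every coordinate occurs in $R$, and (iii) follows from Lemmas \ref{torus}
and \ref{vertex}.
\end{proof}

\begin{example}
The hypothesis $m\geq4$ is necessary. For $m=3$ we have
$v=\det(p_1,p_2,p_3)\,q_3$ and $q_3\mu=0$. Hence $R=\det(p_1,p_2,p_3)\,R'$ with
\[
R'=\big((up_1)q_1+(up_2)q_2\big)(q_3\times\omega)-q_3S\,(u\times\nu).
\]
The first factor does not vanish on $Z_X$. By Lemma \ref{corank}, $Z_X$ is
then a component of $V(R')$. As $R'$ does not involve $p_3$, the polar image
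of this cubic in $\p^{29}$ is a cone.
\end{example}

\subsection{Properties of the Gordan--Noether map and of the hessian matrix}

We now state what a non-conical polar hypersurface means for $f$ itself. The
next two results apply to all the cubics of Theorem \ref{main}.

\begin{cor}\label{consequences}
Let $X=V(f)\subset\p^N$, $N\geq2$, be a cubic whose polar image is a
hypersurface and not a cone, and let $R$ generate $I_X$. Then:
\begin{enumerate}
\item[(i)] for every subspace $U\subsetneq V$, the restriction of $\Hm_f(x)$
to $U$ is injective for general $x$;
\item[(ii)] in every system of linear coordinates, any $N$ of the $N+1$
partial derivatives of $f$ are algebraically independent;
\item[(iii)] the map $\psi=(\nabla R)(\nabla f)$ satisfies
$\psi(x+t\psi(x))=\psi(x)$, and its $N+1$ components are linearly independent.
\end{enumerate}
\end{cor}

\begin{proof}
For general $x$ the kernel of $\Hm_f(x)$ is a line. By Lemma \ref{vertex} it
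is not contained in a given hyperplane, which proves (i). Assertion (ii)
follows from (i) and the Jacobian criterion.

The identity in (iii) is that of Gordan and Noether \cite{GN}, and we recall
its proof. Differentiating $R(\nabla f)=0$ gives $\Hm_f\psi=0$. Hence
\[
\Jac(\psi)\,\psi=\Hm_R(\nabla f)\,\Hm_f\,\psi=0 .
\]
So the vector field $\psi$ is constant along its formal integral curves, which
are therefore the lines $x+t\psi(x)$. A linear relation among the components
of $\psi$ has the form $(\partial_yR)(\nabla f)=0$ with $y\in V^*$. Then
$\partial_yI_X\subseteq I_X$, and $y=0$ by Lemma \ref{vertex}.
\end{proof}

Since $f$ is a cubic, the matrices $\Hm_f(x)$ form a linear space of singular
symmetric matrices. By (i) and symmetry, its generic rank does not drop when
one row or one column is deleted, whatever bases are chosen. So this space is
\emph{primitive} in the sense of Eisenbud and Harris \cite{EH}.

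Let $A=\K[\partial_0,\dots,\partial_N]/\Ann(f)$ be the Artinian Gorenstein
algebra associated with $f$. If $X$ is not a cone, then $A_1=V$ and
$A_2\simeq V^*$, and multiplication by $\ell\in A_1$ from $A_1$ to $A_2$ is the
map $\Hm_f(\ell)$, see \cite{MW}. The failure of the Weak Lefschetz Property
in our examples is therefore not detected by any proper subspace of $A_1$.

\begin{cor}
For every $m\geq4$ there is a standard graded Artinian Gorenstein algebra $A$
with Hilbert function $(1,6m+12,6m+12,1)$ such that:
\begin{enumerate}
\item[(i)] multiplication $\ell:A_1\to A_2$ is injective for no $\ell\in A_1$;
\item[(ii)] for every subspace $U\subsetneq A_1$, multiplication $\ell:U\to A_2$
is injective for general $\ell\in A_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Corollary \ref{consequences}(i).
\end{proof}

\section{Cubics with non-conical polar image in every dimension $N\geq43$}

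\subsection{Adding four or five variables}

We enlarge \eqref{cubic} by terms which are linear in the entries of a column
$r_1a_2-r_2a_1$, where $r_1,r_2$ are new variables. Expressions of this shape
were used in \cite[Section 2]{GRS} to produce forms with vanishing hessian.

Fix $m\geq4$, $h\geq1$ and $0\leq l\leq h$. For $s=1,\dots,h$ let
$r_{s1},r_{s2}$ be new variables, and let $w_s$ be a row of new variables of
the form
\[
w_s=(w_{s1},w_{s2},w_{s3})\ \text{ if } s\leq l,\qquad
w_s=(w_{s1},w_{s2},0)\ \text{ if } s>l .
\]
With $f$ as in \eqref{cubic}, put
\begin{equation}\label{bigcubic}
F=f+\sum_{s=1}^h w_s\,(r_{s1}a_2-r_{s2}a_1),\qquad
X_{m,h,l}=V(F)\subset\p^{6m+4h+l+11}.
\end{equation}
Let $\rho_{si}$ and $z_{sk}$ be the coordinates dual to $r_{si}$ and $w_{sk}$.
Thus $z_{s3}$ is a coordinate only for $s\leq l$. Define the form of degree ten
\begin{equation}\label{bigrelation}
\widetilde R=\omega_3R+\sum_{s=1}^h(\mu_1z_{s2}-\mu_2z_{s1})
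\big((up_1)\rho_{s1}+(up_2)\rho_{s2}\big).
\end{equation}
It does not involve the $z_{s3}$ and does not depend on $l$.

\begin{prop}\label{bigvanishing}
The form $\widetilde R$ is irreducible, and $\widetilde R(\nabla F)=0$.
\end{prop}

\begin{proof}
The form $\widetilde R$ has degree one in the set of variables consisting of
the entries of $q_1,q_2$ and the $\rho_{si}$. By the proof of Theorem
\ref{main}, the coefficients of the entries of $q_1,q_2$ have greatest common
divisor $\omega_3$. This variable does not divide the coefficient
$(\mu_1z_{12}-\mu_2z_{11})(up_1)$ of $\rho_{11}$. So $\widetilde R$ is
irreducible by Lemma \ref{irred}.

The map $\nabla F$ is obtained from \eqref{gradient} by adding
$-\sum_sr_{s2}w_s$ to $q_1$, adding $\sum_sr_{s1}w_s$ to $q_2$, and setting
\[
\rho_{s1}=w_sa_2,\qquad \rho_{s2}=-w_sa_1,\qquad z_{sk}=(\zeta_s)_k,
\quad\text{where }\ \zeta_s=r_{s1}a_2-r_{s2}a_1 .
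\]
We make this substitution. The values of $u,v,\mu$ and $R_0$ are the same as
for $\nabla f$. By \eqref{linear} and Proposition \ref{vanishing} we get
\[
R=\sum_s\big((up_2)r_{s1}-(up_1)r_{s2}\big)(w_s\mu)=\sum_s(uT\zeta_s)(w_s\mu).
\]
By \eqref{e} we have
$w_s\mu=\delta\,w_se=-\delta\big((up_1)\rho_{s1}+(up_2)\rho_{s2}\big)$.
Hence \eqref{vuT} gives
\[
R=-\sum_s(v\zeta_s)\big((up_1)\rho_{s1}+(up_2)\rho_{s2}\big).
\]
Finally $\omega\zeta_s=0$, so that
\[
\omega_3\,(v\zeta_s)=\omega_3(v_1z_{s1}+v_2z_{s2})
-v_3(\omega_1z_{s1}+\omega_2z_{s2})=\mu_1z_{s2}-\mu_2z_{s1}.
\]
The last two formulas show that $\widetilde R(\nabla F)=0$.
\end{proof}

\subsection{The polar image of $X_{m,h,l}$}

\begin{theorem}\label{allN}
The cubic $X_{m,h,l}$ is irreducible and is not a cone. Its polar image has
codimension $l+1$ and is not a cone.

Consequently there is an irreducible cubic $X\subset\p^N$ with vanishing
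hessian, such that neither $X$ nor $Z_X$ is a cone, in each of the following
cases:
\begin{enumerate}
\item[(i)] $N=35$, or $N\geq39$ is odd, and $Z_X$ is a hypersurface;
\item[(ii)] $N=40$, or $N\geq44$ is even, and $Z_X$ has codimension two;
\item[(iii)] $N=5c+30$ with $c\geq1$, and $Z_X$ has codimension $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend the torus of \eqref{weights} by characters
$\varepsilon_1,\dots,\varepsilon_h$. Give $r_{si}$ the weight
$\varepsilon_s+\gamma_i$ and $w_{sk}$ the weight
$-\varepsilon_s-\kappa_k-\gamma_1-\gamma_2$. Then $F$ has distinct weights and
involves every variable, so $X_{m,h,l}$ is not a cone. The form $F$ is linear
in the entries of $b$, the $c_i$ and the $w_s$, and it is irreducible for the
same reason as $f$.

Write $Z_l$ for the polar image of $X_{m,h,l}$, and suppose first that $l=0$.
Extend $x^0$ by setting all $r_{si}$ and $w_s$ equal to zero. At this point
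the hessian matrix of $F$ is the direct sum of $\Hm_f(x^0)$ and of the hessian
matrix of the non-degenerate quadratic form
$\sum_s(r_{s1}w_{s2}-r_{s2}w_{s1})$. By Lemma \ref{corank} its kernel has
dimension at most one. Proposition \ref{bigvanishing} now gives
$Z_0=V(\widetilde R)$.

For arbitrary $l$, let $\pi$ be the linear projection which forgets
$z_{13},\dots,z_{l3}$. By Proposition \ref{bigvanishing} it maps $\widehat Z_l$
to $\widehat Z_0$. This map is dominant, because the restriction of
$\pi\circ\nabla F$ to the subspace $w_{13}=\cdots=w_{l3}=0$ is the gradient map
of the case $l=0$. On $\widehat Z_l$ the function $\omega_3$ is not identically
zero, and the quadrics
\begin{equation}\label{quadrics}
\omega_1z_{s1}+\omega_2z_{s2}+\omega_3z_{s3},\qquad s\leq l,
\end{equation}
vanish. So $\pi:\widehat Z_l\to\widehat Z_0$ is birational, and $Z_l$ has
codimension $l+1$.

Let $y$ be a coordinate different from the $z_{s3}$. It occurs in
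$\widetilde R$, by \eqref{bigrelation} and the proof of Theorem \ref{main}.
Hence $\partial\widetilde R/\partial y$ does not vanish on $\widehat Z_0$. As
$\pi$ is dominant, it does not vanish on $\widehat Z_l$ either. The derivative
of \eqref{quadrics} with respect to $z_{s3}$ is $\omega_3$, which does not
vanish on $\widehat Z_l$. By Lemma \ref{torus}, $Z_l$ is not a cone.

It remains to list the dimensions. Including Theorem \ref{main} as the case
$h=l=0$, we have obtained
\[
N=35+6(m-4)+4h+l,\qquad m\geq4,\quad h\geq l\geq0 .
\]
The non-negative integer combinations of $4$ and $6$ are $0$ and the even
numbers greater than $2$. So $l=0$ gives (i) and $l=1$ gives (ii). For (iii)
take $m=4$ and $h=l=c-1$.
\end{proof}

\begin{rem}
Corollary \ref{consequences} applies to all the cubics in part (i) of Theorem
\ref{allN}. We have not determined the least $N$ for which a cubic in $\p^N$
with vanishing hessian can have a non-conical polar image, and we do not claim
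that it is $35$.
\end{rem}

\end{document}
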